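\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\tht}{\theta}
\newcommand{\til}{\tilde}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The Critical Solution in All Dimensions]{The Critical Solution Between Extinction and Propagation of Reaction in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $T_t=\Delta T+f(T)$ on $\R^N$ with an increasing family of compactly supported initial data. For every Lipschitz ignition non-linearity and every $N$, we show that one critical datum separates extinction from propagation, and that the critical solution has a limit. This limit is the ignition temperature if $N\le2$, and a single ground state if $N\ge3$. We assume no symmetry of the data, no monotonicity or differentiability of $f$, and nothing about the set of ground states. We also treat combustion and degenerate bistable non-linearities.
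\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of solutions of
\begin{equation}\label{1.1}
T_t=\Delta T+f(T),\qquad T(0,\cdot)=T_0
\end{equation}
on $\R^N$. Here $f:[0,1]\to\R$ is Lipschitz with $f(0)=f(1)=0$, and $T_0:\R^N\to[0,1]$ has compact support. We say that $T$ is \emph{quenched} if $T\to0$ uniformly as $t\to\infty$, and that it \emph{propagates} if $T\to1$ uniformly on compacts.

Three classical types of reaction will be considered, each with $f>0$ on $(\tht_0,1)$ for some $\tht_0\in[0,1)$. We have a \emph{combustion} non-linearity if $\tht_0=0$, and an \emph{ignition} non-linearity if $\tht_0>0$ and $f=0$ on $[0,\tht_0]$. A \emph{bistable} one has $\tht_0>0$, $f<0$ on $(0,\tht_0)$, and $\int_0^1f>0$. A \emph{ground state} is a positive, radial, radially decreasing solution of $\Delta U+f(U)=0$ which vanishes at infinity.

For $\tht_0>0$, small data are quenched and large ones propagate, by the work of Kanel' \cite{K} and Aronson and Weinberger \cite{AW}. Zlato\v s \cite{Z} determined what happens in between when $N=1$ and $T_0=\chi_{[-L,L]}$. There is exactly one critical $L$, at which $T$ converges to $\tht_0$ in the ignition case and to the ground state in the bistable case. In the ignition case he assumed $f$ to be non-decreasing just above $\tht_0$. More general data on the line were treated by Du and Matano \cite{DM} and by Matano and Pol\'a\v cik \cite{MP}.

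When $N\ge2$, ground states need not be unique or isolated, and non-radial solutions have no zero number. For $C^1$ reactions with $f'(0)<0$, Pol\'a\v cik \cite{P} proved that the transition is sharp, and convergence of the critical solution follows from \cite{BJP} (see also \cite{FP}). Du and Pol\'a\v cik \cite{DP} proved a general convergence theorem for $f\in C^{1,\alpha}$ under a non-degeneracy condition on the zeros of $f$. The work closest to ours is that of Muratov and Zhong \cite{MZ}, who allow $f'(0)=0$ but take $f\in C^1$ and radially decreasing data. For ignition $f$ they assume convexity near $\tht_0$ if $N\le2$. If $N\ge3$, they assume that the set of ground states is totally disconnected and that steady states tending to $\tht_0$ have finite energy. Radial solutions of the porous medium analogue were studied recently by Zhou \cite{Zh}.

Our first result removes all these hypotheses for ignition reactions. Call a family of data $(T_0^L)_{L\ge0}$ \emph{admissible} if it is continuous in $L^1$, $T_0^0=0$, $T_0^L\le T_0^{L'}$ and $T_0^L\ne T_0^{L'}$ for $L<L'$, and the solution propagates for some $L$. An example is $\chi_{L\Omega}$, with $\Omega\ni0$ bounded, open and convex.

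\begin{theorem}\label{T1}
Let $N\ge1$, let $f$ be an ignition or combustion non-linearity, and let $T$ solve \eqref{1.1} with $T_0=T_0^L$ from an admissible family. There is $L_0\ge0$, positive if $\tht_0>0$, with the following properties.
\begin{enumerate}
\item If $L<L_0$, then $T$ is quenched.
\item Let $L=L_0$. If $N\le2$, then $T\to\tht_0$ uniformly on compacts. If $N\ge3$ and $\tht_0>0$, then $T\to U(\cdot-x_0)$ uniformly on $\R^N$, for some ground state $U$ and some $x_0\in\R^N$.
\item If $L>L_0$, then $T$ propagates.
\end{enumerate}
\end{theorem}

{\it Remark.} This is a complete description when $\tht_0>0$. When $\tht_0=0$ and $N\ge3$, we do not prove that the critical solution converges. We only show that its limit points are steady states vanishing at infinity.
\smallskip

The corresponding result for bistable reactions uses a condition on $f$ near $0$, which allows $f'(0)=0$:
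\begin{itemize}
\item[(H)] $f$ is non-increasing on $[0,\del]$ for some $\del>0$. If $N=2$, then also $f(\tht)\le-c\tht^3$ on $[0,\del]$ for some $c>0$.
\end{itemize}

\begin{theorem}\label{T2}
Let $N\ge1$, let $f$ be bistable, and let $T$ solve \eqref{1.1} with $T_0=T_0^L$ from an admissible family. There is $L_0>0$ with the following properties.
\begin{enumerate}
\item If $L<L_0$, then $T$ is quenched.
\item If $L=L_0$, and $N=1$ or {\rm(H)} holds, then $T\to U(\cdot-x_0)$ uniformly on $\R^N$, for some ground state $U$ and some $x_0\in\R^N$.
\item If $L>L_0$, then $T$ propagates.
\end{enumerate}
\end{theorem}

{\it Remark.} We do not know whether (H) can be dropped from (ii). Without it, we show that the limit points of the critical solution are positive steady states vanishing at infinity.
\smallskip

The main new point in both theorems is the convergence to a single ground state. It comes from the next result, in which $f$ is an arbitrary Lipschitz function on $[\del,1]$.

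\begin{theorem}\label{T3}
Let $N\ge2$ and assume {\rm(H)}. Let $T$ solve \eqref{1.1}, with $T(t,x)\to0$ as $|x|\to\infty$ uniformly in $t\ge0$. Then $T$ converges uniformly, as $t\to\infty$, to $0$ or to a translate of a ground state.
\end{theorem}

The difficulty is to prevent $T$ from drifting back and forth along a continuum of ground states, in the absence of a spectral gap. We first show that the non-radial part of $T$ and the velocity of its center are integrable in time. This reduces the problem to a radial equation with an integrable forcing. The forcing destroys the monotonicity of the number of intersections with any one ground state. However, the \emph{average} of this number over the continuum remains monotone up to an integrable error, and it drops by one whenever the solution crosses the continuum. The use of intersection numbers to prove convergence goes back to Matano \cite{M}, and the average is related to the Lyapunov functionals of Zelenyak \cite{Ze}.

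Section \ref{S2} collects the lemmas needed for the sharpness of the transition, and Section \ref{S3} contains the symmetry estimate. Theorems \ref{T3}, \ref{T1} and \ref{T2} are then proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{Preliminary Lemmas}\label{S2}

We extend $f$ by zero outside $[0,1]$, denote its Lipschitz constant by $\Lambda$, and let $F(\tht)=\int_0^\tht f$. All data under consideration vanish outside a ball $B_\rho$ with $\rho\ge1$. By parabolic regularity, $T,T_t,\nabla T,D^2T$ are uniformly bounded and H\"older continuous for $t\ge1$. They are $O(e^{-|x|^2/5t})$, locally uniformly in $t>0$. A \emph{limit point} of $T$ is a locally uniform limit of $T(t_n,\cdot)$ with $t_n\to\infty$. Let
\[
K(\phi)=\tfrac12\int|\nabla\phi|^2,\qquad P(\phi)=\int F(\phi),\qquad E=K-P.
\]
Then $\frac d{dt}E(T)=-\|T_t\|_2^2$. So if $E(T)$ is bounded below, then $T_t\to0$ uniformly and all limit points are steady states.

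In the first lemma, (i) is the reflection argument of Jones \cite{J}, and (iii) follows an idea of \cite{MZ}.

\begin{lemma}\label{L4}
Let $T$ solve \eqref{1.1}.
\begin{enumerate}
\item We have $T(t,x)\le T(t,y)$ if $|x|\ge|y|+2\rho$. Moreover, $T_r\le0$ for $|x|\ge\rho$, and $|\nabla T|\le-2T_r$ for $|x|\ge2\rho$.
\item Let $f$ be of one of the three types, and assume that $T$ does not propagate. Then for each $\alpha>\tht_0$ there is $r_\alpha$ such that $T(t,x)\le\alpha$ for all $|x|\ge r_\alpha$ and $t\ge0$.
\item In the setting of {\rm(ii)}, let $0\le\phi\le T(t,\cdot)$ for some $t$, with $|\nabla\phi|\le Ce^{-a|x|^2}$ for some $a>0$. Then for each $c\in\R^N$,
\[
E_c(\phi):=\int e^{c\cdot x}\big(\tfrac12|\nabla\phi|^2-F(\phi)\big)\ge0.
\]
In particular, $E(T)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider a hyperplane missing $B_\rho$, and the side of it which does not contain $B_\rho$. There $T$ lies below its reflection, by the comparison principle. If $|x|\ge|y|+2\rho$, then the bisector of $x$ and $y$ is such a hyperplane. We also get $\partial_eT(t,x)\le0$ for all unit vectors $e$ with $x\cdot e\ge\rho$, which gives the other two claims.

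(ii) The datum $\alpha\chi_{B_r}$ propagates if $\alpha\in(\tht_0,1]$ and $r$ is large \cite{AW}. Now use (i).

(iii) Assume $E_c(\phi)<0$. By continuity we may take $c\ne0$. The inequality persists if $f$ is replaced by $\til f(\tht)=\min\{f(\tht),\Lambda(\tht-\alpha)_+\}$, with $\alpha>\tht_0$ close to $\tht_0$. Let $\Phi$ be the solution with reaction $\til f$ and datum $\phi$. It lies below a time shift of $T$. The functional $E_c$ for $\til f$ is non-increasing along $\Phi(s,\cdot+cs)$. But by (ii) it is at least $-C\int_{|x+cs|<r_\alpha}e^{c\cdot x}dx$, which tends to $0$ as $s\to\infty$. This is a contradiction.
\end{proof}

Next we show that a strictly larger solution eventually dominates small translates and dilates of a smaller one. Translations are used in a similar way in \cite{Z,DM}, and dilations in \cite{Z}.

\begin{lemma}\label{L5}
Let $T,S$ be solutions with $0\ne T_0\le S_0$ and $T_0\ne S_0$. Then there are $t_0,t_1\in(0,1)$ and $\eps>0$ such that $S(t_1,x)\ge T(t_0,\lambda x+h)$ for all $x$, all $|h|\le\eps$, and all $|\lambda-1|\le\eps$. Consequently,
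\begin{equation}\label{2.1}
S(t_1+t,x)\ge T(t_0+\lambda^2t,\lambda x+h)\qquad(t\ge0)
\end{equation}
holds for $\lambda=1$, and also for $\lambda=1-\eps$ if $f\ge0$.
\end{lemma}

\begin{proof}
Let $G_t$ be the heat kernel and $\Gamma=G_t*T_0$, so that $e^{-\Lambda t}\Gamma\le T\le e^{\Lambda t}\Gamma$. For $a+b=t$ and $j=0,1$, a Gaussian computation gives
\[
|\nabla G_a|*\Big[\big(b^{-1/2}+\tfrac{|x|}b\big)^jG_b\Big]\le C\big(a^{-1/2}+\tfrac{|x|}t\big)\big(b^{-1/2}+\tfrac{|x|}t\big)^jG_t .
\]
Let $t\le1$. Duhamel's formula and the case $j=0$ yield
\[
|\nabla T|\le C\big[\big(t^{-1/2}+\tfrac{|x|}t\big)G_t\big]*T_0.
\]
Since $|\nabla f(T)|\le\Lambda|\nabla T|$, the case $j=1$ then yields
\[
|T_t-\Gamma_t|\le C\big[\big(1+\tfrac{|x|^2}t\big)G_t\big]*T_0 .
\]
Now $\partial_tG_t=(\frac{|x|^2}{4t^2}-\frac N{2t})G_t$. So if $t_0$ is small and $r$ is large, then $T_t\ge c|x|^2T$ and $|\nabla T|\le C|x|T$ for $t\in[t_0,2t_0]$ and $|x|\ge r$.

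By the strong maximum principle, we can pick $t_1\in(t_0,2t_0)$ with $S(t_1,\cdot)>T(t_0,\cdot)$ on $\bar B_{2r}$. For $|x|\ge2r$ we have
\[
S(t_1,x)\ge e^{c(t_1-t_0)|x|^2}T(t_0,x),\qquad T(t_0,\lambda x+h)\le e^{C\eps|x|^2}T(t_0,x).
\]
Hence any small $\eps$ works. Finally, the right side of \eqref{2.1} solves the equation with reaction $\lambda^2f$, so it is a subsolution in the stated cases.
\end{proof}

The following lemma is what replaces the monotonicity of $f$ near $\tht_0$.

\begin{lemma}\label{L6}
Let $N\le2$ and let $f$ be an ignition non-linearity. If $T$ and $S$ both converge to $\tht_0$ uniformly on compacts, then \eqref{2.1} cannot hold with $\lambda\in(0,1)$ and $h=0$.
\end{lemma}

\begin{proof}
We use self-similar variables, as in \cite{EK}. For large $s$, let $w(s,y)=T(t_0+e^s,e^{s/2}y)$ and $\omega(y)=e^{|y|^2/4}$. Then
\begin{equation}\label{2.2}
w_s=\Delta w+\tfrac12y\cdot\nabla w+e^sf(w).
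\end{equation}
In this proof only, we write
\[
K=\tfrac12\int|\nabla w|^2\omega,\quad P=e^s\int F(w)\omega,\quad D=\int w_s^2\omega,\quad J=K-P.
\]
Then $J'=-D-P$. A function $e^{a|x|^2}$ with $a>0$ is a Gaussian average of the functions $e^{c\cdot x}$, so $J\ge0$ by Lemma \ref{L4}(iii). Thus $J$ is bounded and $\int^\infty(D+P)\,ds<\infty$. We claim that
\begin{align}
&e^sF(\max w)\to\frac{\tht_0^2}{2\pi}\ \text{ if $s\to\infty$ and $D+P\to0$}&&(N=1),\label{2.3}\\
&s\int_s^\infty P\to\kappa:=2\pi\tht_0^2\ \text{ as $s\to\infty$}&&(N=2).\label{2.4}
\end{align}
The same then holds for $\til w(s,y)=S(t_1+e^s,e^{s/2}y)$. But \eqref{2.1} says that $\til w(s,\cdot)\ge w(s+2\log\lambda,\cdot)$. So the limit for $\til w$ is at least $\lambda^{-2}$ times the limit for $w$, a contradiction. (For $N=1$ we use a sequence along which $D+P\to0$ for both functions.) It remains to prove the claims.

Let $N=1$. Multiplying \eqref{2.2} by $w_y$ and integrating gives
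\begin{equation}\label{2.5}
\big(\tfrac12w_y^2+e^sF(w)\big)(s,y)=\int_y^\infty\big(\tfrac12y'w_y^2-w_sw_y\big)\,dy'.
\end{equation}
Along a sequence with $D+P\to0$, $K$ is bounded, and hence so is $w_y$. A subsequence converges uniformly to some $w_\infty$, which is non-increasing on $[0,\infty)$ and equals $\tht_0$ exactly on an interval $[0,a]$. On $(a,\infty)$ the convergence is in $C^1_\loc$, and $w_\infty''+\frac12yw_\infty'=0$. By Lemma \ref{L4}(i),
\[
\int_0^{a+\eps}w_y^2\le C\big(\tht_0-w_\infty(a+\eps)\big)+o(1).
\]
Therefore $w_y\to w_\infty'$ in $L^2(\R^+,(1+y)dy)$. Integrating \eqref{2.5} over $(0,a)$, we obtain $0=\frac a2\int_a^\infty y(w_\infty')^2$. So $a=0$, and $w_\infty'=-\tht_0\pi^{-1/2}e^{-y^2/4}$. Evaluating \eqref{2.5} at a maximum point of $w$, which tends to $0$, gives \eqref{2.3}.

Let $N=2$. Let $r(s)$ be the radius of the smallest centered disc containing $\{w>\tht_0\}$, and put $b=e^{r^2/4}$ and $m=e^s\int f(w)$. Integrating \eqref{2.2} gives $m=\int w+\int w_s$. Multiplying \eqref{2.2} by $(y\cdot\nabla w)\omega$ gives
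\[
e^s\int\big(2+\tfrac12|y|^2\big)F(w)\omega=\tfrac14\int|y|^2|\nabla w|^2\omega-\int w_s(y\cdot\nabla w)\omega.
\]
The left side is at most $2bP$. With $A=y\cdot\nabla w+\frac m{2\pi\omega}$, the right side is at least
\[
\int\big(\tfrac14A^2-w_sA\big)\omega+\frac m{2\pi}\int(w+w_s)-\frac{m^2}{4\pi}\ge-D+\frac{m^2}{4\pi}.
\]
We also multiply \eqref{2.2} by $w\omega$ and use the Poincar\'e inequality $\int w^2\omega\le2K$. Altogether,
\begin{equation}\label{2.6}
m^2\le8\pi\big(bP+\tfrac12D\big),\qquad 2K\le bm\max w+\sqrt{2KD}.
\end{equation}
Next, if $w\ge\alpha$ on $B_\sigma$, then the Schwarz inequality along rays gives
\begin{equation}\label{2.7}
K\ge\pi\alpha^2\Big(\int_\sigma^\infty e^{-\tau^2/4}\frac{d\tau}\tau\Big)^{-1}.
\end{equation}
Taking $\sigma=e^{-s/2}$ shows that $K\ge(\kappa-o(1))/s$. By Lemma \ref{L4}(i), \eqref{2.7} also shows that $r$ is bounded when $K$ is, and that $r$ is small when $K$ is small and $s$ is large.

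If $D+P\le1$, then $K$ and $b$ are bounded, so \eqref{2.6} gives $K\le C\sqrt{D+P}$. Hence $J\to0$. If $D+P$ is small and $s$ is large, then $b$ is close to $1$, and \eqref{2.6} gives $K^2\le(1+\eps)\kappa(P+\frac12D)$. Since $K\ge J$ and $J\to0$, we conclude that
\[
P+\tfrac12D\ge\frac{1-o(1)}\kappa\max\Big\{J,\frac\kappa s\Big\}^2\qquad\text{as }s\to\infty,
\]
whether or not $D+P$ is small. Thus $-J'\ge(1-o(1))J^2/\kappa$, and
\[
\frac{\kappa-o(1)}s\le\int_s^\infty\big(P+\tfrac12D\big)\le\int_s^\infty(P+D)=J\le\frac{\kappa+o(1)}s.
\]
This implies \eqref{2.4}.
\end{proof}

\begin{lemma}\label{L7}
Let $f$ be of one of the three types. If $T_0\le S_0$, $T_0\ne S_0$, and $S$ does not propagate, then $T$ is quenched.
\end{lemma}

\begin{proof}
We may assume $T_0\ne0$. Let $T^\sigma$ be the solution with datum $T_0+\sigma(S_0-T_0)$. We first show that $K(T^\sigma(t,\cdot))$ is bounded for $t\ge1$ and $\sigma\in[0,\frac12]$. If $f$ is bistable, then $F<0$ on $(0,\alpha]$ for some $\alpha>\tht_0$. By Lemma \ref{L4}(ii), every solution $\Phi\le S$ then satisfies
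\begin{equation}\label{2.8}
K(\Phi)+\int F_-(\Phi)\le E(\Phi(1,\cdot))+F(1)|B_{r_\alpha}|\qquad(t\ge1).
\end{equation}
If $f\ge0$, apply \eqref{2.1} to $T^{1/2}$ and $S$ with $\lambda=1-\eps$. Lemma \ref{L4}(iii) gives $E(T^\sigma(t,\lambda\,\cdot))\ge0$, that is, $P(T^\sigma)\le\lambda^2K(T^\sigma)$. So $(1-\lambda^2)K(T^\sigma)\le E(T^\sigma)\le C$.

Next assume that $T(t_n,\cdot)$ converges to a non-constant $V$. This steady state attains its maximum by Lemma \ref{L4}(i). We have $\max V>\tht_0$, because otherwise $V$ would be subharmonic. Take $\sigma_j\uparrow\frac12$, and a subsequence along which $T^{\sigma_j}(t_n,\cdot)\to V_j$ for each $j$. The steady states $V_j\ge V$ increase to a steady state $V_*$ with $\nabla V_*\in L^2$. None of them is constant, by Lemma \ref{L4}(ii). By \eqref{2.1}, $V_{j+1}\ge V_j(\cdot+h)$ for all small $h$. Hence $V_{j+1}\ne V_j$, and so $V_*>V_j$.

By the Harnack inequality, a subsequence of $(V_*-V_j)/(V_*-V_j)(0)$ converges to a positive solution of $\Delta\psi+c\psi=0$. Here $c$ is bounded and equals $f'(V_*)$ a.e.\ on $\{\nabla V_*\ne0\}$. So each $\partial_eV_*$ solves the same equation, and $\eta=\partial_eV_*/\psi$ solves $\nabla\cdot(\psi^2\nabla\eta)=0$. As in \cite{BCN}, for any cutoff $\chi$ we get
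\[
\int\psi^2|\nabla\eta|^2\chi^2\le4\int|\nabla V_*|^2|\nabla\chi|^2.
\]
Thus $\eta$ is constant, and it vanishes because $V_*$ attains its maximum. So $V_*$ is constant, a contradiction.

All limit points of $T$ are therefore constants in $[0,\tht_0]$. If $\tht_0=0$, we are done by Lemma \ref{L4}(i). If some limit point is smaller than $\tht_0$, then $T<\tht_0$ at some time. From then on $T$ is a subsolution of the heat equation, and so it is quenched.

It remains to rule out $T\to\tht_0>0$. For bistable $f$ this contradicts \eqref{2.8}. For ignition $f$ and $N\ge3$, it contradicts the bound on $K(T)$ and the Sobolev inequality. For ignition $f$ and $N\le2$, the limit points of $S$ are bounded and superharmonic, hence constant. Then $S\to\tht_0$ as well, contradicting Lemmas \ref{L5} and \ref{L6}.
\end{proof}

\section{Asymptotic Symmetry}\label{S3}

In this section and the next, $f$ and $T$ are as in Theorem \ref{T3}. Fix $R_0$ such that $T\le\del/2$ outside $B_{R_0-3\rho}$ for all $t$, and let $M(t,r)=\sup_{|x|\ge r}T(t,x)$.

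Outside $B_{R_0}$ we have the supersolution $\del(R_0/r)^{N-2}$ if $N\ge3$, and one of the form $A/(r-r_0)$ if $N=2$. So $M(t,r)\le C/r$. Also, $T$ lies below a solution of the heat equation with a bounded, compactly supported source, which gives $M(t,r)\le C(1+t)e^{-r^2/C(1+t)}$. By Lemma \ref{L4}(i), we obtain for $t\ge1$ and $r\ge2\rho$
\begin{equation}\label{3.1}
\int_{|x|>r}\frac{|\nabla T|}{|x|^{N-1}}\le\frac Cr,\qquad \int\frac{|\nabla T|}{(1+|x|)^{N-2}}\le C\log(2+t).
\end{equation}

Since $F\le0$ on $[0,\del]$, the energy is bounded below. If $0$ is a limit point, then $T\le\del$ at some time and $T$ is quenched. From now on we assume that this is not the case. Then the limit points are positive steady states vanishing at infinity. As $f$ is non-increasing near $0$, each of them is a translate of a ground state $U$, with $U'(r)<0$ for $r>0$. This is the moving plane theorem of Li and Ni \cite{LN}, whose proof only needs $f$ to be Lipschitz. The centers lie in $\bar B_\rho$, and $U(0)>\del$. Write
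\[
f=g+k,\qquad k(\tht)=(\Lambda+1)(\tht-\del)_+ .
\]
Then $g$ is non-increasing, with slope at most $-1$ above $\del$. For large integers $n$, let $\xi_n$ be the center of mass of $k(T(n,\cdot))$, and let $\xi(t)$ interpolate these points linearly. Put
\[
v(t,x)=T(t,x+\xi(t)),
\]
and let $\bar v(t,x)$ be the mean of $v(t,\cdot)$ over the sphere $\partial B_{|x|}$. We have $\xi'\to0$. The limit points of $v$, uniformly and in $C^2_\loc$, form a compact connected set $\cU$ of ground states.

For $U\in\cU$ and $r\ge R_0$, both $r^{N-1}|U'|$ and $|f(U)|$ are non-increasing, and $\int|f(U)|\le C$. Hence
\begin{equation}\label{3.2}
|U'(r)|\le Cr^{1-N},\qquad|U''(r)|\le Cr^{-N}.
\end{equation}

We fix a Borel version of $f'$ with $|f'|\le\Lambda$ and $f'\le0$ on $[0,\del]$, and write
\[
f(w_2)-f(w_1)=c[w_1,w_2](w_2-w_1),\quad c[w_1,w_2]=\int_0^1f'(w_1+s(w_2-w_1))\,ds.
\]
For any $r,p<\infty$, and uniformly in $U\in\cU$, we have
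\begin{equation}\label{3.3}
\|c[w_1,w_2]-f'(U)\|_{L^p(B_r)}\to0\quad\text{as }w_1,w_2\to U\text{ in }C^1(B_r).
\end{equation}
Indeed, this is clear if $f'$ is continuous. In general, we approximate $f'$ boundedly in $L^1$ by continuous functions, and use that $U'$ is bounded away from zero on annuli.

Call a function $a(t)\ge0$ \emph{summable} if $\sum_n\sup_{[n,n+1]}a<\infty$, the sum being over large $n$.

\begin{lemma}\label{L8}
The functions $|\xi'(t)|\log t$ and $\sup_{B_r}|v-\bar v|$ are summable, for each $r$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$. All estimates below are uniform in $e$. Write $x=x_1e+x'$ and $H=\{x_1>0\}$. Integrals are over $H$, and $B_r$ stands for $B_r\cap H$ inside them. For $|\lambda|\le3\rho$ let
\[
z^\lambda(t,x)=T\big(t,(\lambda-x_1)e+x'\big)-T\big(t,(\lambda+x_1)e+x'\big).
\]
Then $z^\lambda$ vanishes on $\partial H$ and solves $z_t=\Delta z+cz$, with $|c|\le\Lambda$, and $c\le0$ outside $B_{R_0}$. Lemma \ref{L4}(i) gives $|z^\lambda|\le M(t,|x|-3\rho)-M(t,|x|+5\rho)$. Together with \eqref{3.1}, this shows for large $r$ that
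\begin{equation}\label{3.4}
\int_{|x|>r}\big(|z^\lambda|+|\partial_\lambda z^\lambda|\big)|x|^{1-N}\le\frac Cr .
\end{equation}
We will construct a weighted $L^1$ norm of $z^\lambda$ which decreases in time, provided $\lambda$ is adjusted at each step.

\smallskip
{\it The weight.} Choose ground states in $\cU$ whose distance from $v(n,\cdot)$ tends to $0$. Let $U_n$ be their translates centered at $\xi_n-(\xi_n\cdot e)e\in\partial H$, and let $p_n=-\partial_1U_n$. Then $0<p_n\le Cx_1$ in $H$, and $\Delta p_n+f'(U_n)p_n=0$. Put
\[
\Psi_R=x_1(R^2+|x|^2)^{-N/2},\qquad w=x_1(1+|x|^2)^{-N/2-2},
\]
and note that $-\Delta\Psi_R=N(N+2)R^2x_1(R^2+|x|^2)^{-N/2-2}$. Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is a radial cutoff equal to $1$ on $B_1$ and supported in $B_2$. By \eqref{3.2},
\[
|2\nabla\chi_R\cdot\nabla p_n+p_n\Delta\chi_R|\le Cx_1R^{-N-2}\chi_{B_{2R}}.
\]
So there is $A$, independent of large $R$, such that
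\[
\psi_n=\chi_Rp_n+A\Psi_R+R^{-1}\Psi_1
\]
satisfies
\begin{equation}\label{3.5}
\Delta\psi_n+c\psi_n\le\big(c-f'(U_n)\big)\chi_Rp_n+CR^{-1}x_1\chi_{B_{R_0}}-R^{-1}w.
\end{equation}
Also $\psi_n\le C\Psi_1$. Here and up to \eqref{3.8}, constants do not depend on $R$, and $o(1)$ refers to $n\to\infty$ with $R$ fixed.

Let $\lambda_n$ minimize $Q_n(\lambda)=\int|z^\lambda(n,\cdot)|\psi_n$ over $|\lambda-\xi_n\cdot e|\le1$. By \eqref{3.4}, $Q_n(\xi_n\cdot e)\to0$. Since the ground states are strictly decreasing, it follows that $\lambda_n-\xi_n\cdot e\to0$. Write
\[
z=z^{\lambda_n}(n,\cdot),\qquad q_n=Q_n(\lambda_n),\qquad\gamma_n=\int|z|w.
\]
Let $\cP$ be the solution operator, from time $n$ to $n+1$, of the linear equation for $z^{\lambda_n}$.

\smallskip
{\it Evolution of $|z|$.} Let $Z(t)$ solve this linear equation with $Z(n)=|z|$. For $t\le n+1$ it lies between $e^{\mp\Lambda}e^{(t-n)\Delta_H}|z|$, where $\Delta_H$ is the Dirichlet Laplacian. Recall that $x_1^{-1}e^{t\Delta_H}x_1$ is the heat semigroup of $\R^{N+2}$, if $x_1$ is viewed as the length of a vector in $\R^3$. So for $t\le1$ we have
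\[
e^{t\Delta_H}w\ge c_1w,\qquad e^{t\Delta_H}(x_1\chi_{B_{R_0}})\le Cx_1e^{-|x|}
\]
with $c_1>0$. By \eqref{3.3}, $c-f'(U_n)\to0$ in measure on $[n,n+1]\times B_{2R}$. Hence
\[
\int_0^1e^{t\Delta_H}\big(|c(n+t,\cdot)-f'(U_n)|\chi_Rp_n\big)\,dt\le o(1)\,w .
\]
Moreover, $|\psi_{n+1}-\psi_n|\le o(1)w$. We now integrate $\frac d{dt}\int Z\psi_n$ over $[n,n+1]$ and use \eqref{3.5}. For some $c_2>0$ this gives
\[
\int(\cP|z|)\psi_{n+1}\le q_n-\Big(\frac{3c_2}R-o(1)\Big)\gamma_n+\frac CR\int|z|x_1e^{-|x|}.
\]
Let $\ell$ be so large that $Cx_1e^{-|x|}\le c_2w$ outside $B_\ell$. Put $m^\pm=\int_{B_\ell}z_\pm x_1$ and $m=m^++m^-$. Then for large $n$,
\begin{equation}\label{3.6}
\int(\cP|z|)\psi_{n+1}\le q_n-\frac{c_2}R\gamma_n+\frac CRm.
\end{equation}

\smallskip
{\it Moving the hyperplane.} The last term will be absorbed by a version of Doeblin's argument. There is $\kappa=\kappa(\ell)>0$ such that $\cP z_\pm\ge2\kappa m^\pm p_n$ on $B_\ell$. Let $s=\kappa(m^+-m^-)$, which is $o(1)$. Then
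\[
z^{\lambda_n-s}(n+1,\cdot)=\cP z_+-\cP z_--s\zeta,
\]
where $\zeta$ is the average of $\partial_\lambda z^\lambda(n+1,\cdot)$ over $\lambda$ between $\lambda_n-s$ and $\lambda_n$. Therefore
\begin{equation}\label{3.7}
|z^{\lambda_n-s}(n+1,\cdot)|\le\cP|z|-2\kappa mp_n\chi_{B_\ell}+\kappa m\,|\zeta-2p_n\chi_{B_\ell}|.
\end{equation}
We have $\int_{B_\ell}p_n\psi_{n+1}\ge\int_{B_1}p_np_{n+1}\ge c_0$, with $c_0>0$ independent of $\ell$ and $R$. Since $\zeta-2p_n\to0$ uniformly on compacts, \eqref{3.4} gives
\[
\int|\zeta-2p_n\chi_{B_\ell}|\psi_{n+1}\le C/\ell+o(1).
\]
Fix $\ell$ so large that also $C/\ell<c_0$. Then fix $R$ so large that $C/R\le\kappa c_0$ in \eqref{3.6}. From \eqref{3.6} and \eqref{3.7} we obtain for large $n$
\begin{equation}\label{3.8}
q_{n+1}\le Q_{n+1}(\lambda_n-s)\le q_n-c_2R^{-1}\gamma_n .
\end{equation}

\smallskip
{\it Conclusion.} By \eqref{3.4}, $q_n\le Cr^4\gamma_n+C/r$ for all large $r$, so $q_n\le C\gamma_n^{1/5}$. Then \eqref{3.8} gives $q_n\le Cn^{-1/4}$ and $\sum_{j\ge n}\gamma_j\le Cn^{-1/4}$. In particular, $\sum\gamma_n\log n\le C$.

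For $t\in[n+1,n+2]$, heat kernel bounds give $|z^{\lambda_n}(t,\cdot)|\le C_r\gamma_n$ on $B_r$. By the definition of the center of mass, $|\xi_j\cdot e-\lambda_n|\le C\gamma_n$ for $j=n+1,n+2$. Hence for these $t$,
\[
|\xi'(t)\cdot e|+\sup_{x\in B_r}|v(t,x)-v(t,\sigma_ex)|\le C_r\gamma_n,\qquad\sigma_ex=x-2(x\cdot e)e.
\]
Finally, the uniform measure on $\partial B_{|x|}$ is the image, under $e\mapsto\sigma_ex$, of a measure with density at most $C$ on the unit sphere. So $|v-\bar v|(t,x)\le C\int|v(t,x)-v(t,\sigma_ex)|\,de$, and integration in $e$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

By Lemma \ref{L8}, $\xi(t)$ converges. It remains to show that $\cU$ has only one element, so let us assume the contrary. Put $R_1=R_0+1$ and $R_2=R_0+2$.

\smallskip
{\it Step 1: The continuum of ground states.} The difference $D$ of two distinct elements of $\cU$ solves $\Delta D+cD=0$, with $c\le0$ for $r\ge R_0$. By the maximum principle and uniqueness for ODEs, $D$ has no zero in $[R_0,\infty)$. There $|D|$ is subharmonic, hence decreasing and at most $|D(R_0)|(R_0/r)^{N-2}$. It follows that
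\[
\cU=\{U_\beta:\beta\in I\},\qquad U_\beta(R_1)=\beta,
\]
where $I$ is a non-trivial compact interval. For $\beta\ne b$, the zeros of $U_\beta-U_b$ are simple and lie in $(0,R_0)$. By continuity, their number $j$ does not depend on $\beta$ and $b$.

Let both elements approach $U_\beta$. By \eqref{3.3}, $D/D(0)$ converges in $C^1_\loc$ to a regular radial solution of $\Delta\phi+f'(U_\beta)\phi=0$. This solution does not change sign on $(R_0,\infty)$, so it has no zero there. Thus $\beta\mapsto U_\beta\in C^1_\loc$ is continuously differentiable, and $\phi_\beta=\partial_\beta U_\beta$ satisfies $0<\phi_\beta\le Cr^{2-N}$ for $r\ge R_1$.

We will need that
\begin{equation}\label{4.1}
\phi_\beta(r)\text{ is Lipschitz in $\beta$, uniformly in }r\in[R_1,R_2].
\end{equation}
To see this, let $p=-U_\beta'$, $\eta=\phi_\beta/p$ and $m=r^{N-1}p^2$. For $r\ge R_0$ we have $f'(U_\beta)\le0$ and
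\[
(\Delta+f'(U_\beta))p=\tfrac{N-1}{r^2}p\ge0,\qquad(\Delta+f'(U_\beta))(rp)=2f(U_\beta)\le0.
\]
Comparing $\phi_\beta$ with multiples of $p$ and $rp$ on each interval $(r,\infty)$, we find that $\eta$ is non-decreasing and $\eta/r$ is non-increasing. So $0\le\eta'\le\eta/r\le C$ for $r\ge R_1$. Also $(m\eta')'=-(N-1)m\eta/r^2$. If tildes refer to a second parameter $\til\beta$, then
\[
(m\eta'\til\eta-\til m\til\eta'\eta)'=(m-\til m)\big(\eta'\til\eta'-\tfrac{N-1}{r^2}\eta\til\eta\big).
\]
By \eqref{3.2}, the right side is bounded by $C|p-\til p|$. Its integral over $(r,\infty)$ is therefore at most $C|U_\beta-U_{\til\beta}|(r)\le C|\beta-\til\beta|$. The bracket on the left vanishes at infinity, because $rp\to0$ and so $rm\to0$. Hence $m\eta'/\eta$ is Lipschitz in $\beta$ on $[R_1,R_2]$. So are $p$, $m$ and $\eta(R_1)=1/p(R_1)$, and \eqref{4.1} follows.

\smallskip
{\it Step 2: Reduction to a radial equation.} Take $t_0$ large, and let $W\ge0$ be the radial solution of
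\[
W_t=\Delta W+g(W)+k(\bar v),\qquad W(t_0,\cdot)=0.
\]
Then $z=v-W$ solves
\[
z_t=\Delta z+cz+\xi'\cdot\nabla v+k(v)-k(\bar v),
\]
with $c\le0$. Since $v$ stays above $\del$ by a fixed amount on a small ball $B_\eps$, we have $c\le-c_0<0$ there. For each $r$ there is a function $0<\Psi\le C(1+|x|)^{2-N}$ with
\[
\Delta\Psi-c_0\chi_{B_\eps}\Psi\le-\chi_{B_r}.
\]
If $N\ge3$, take the Newtonian potential of $\chi_{B_r}$. If $N=2$, add a large constant to a radial function which is constant near infinity and has $\Delta\Psi\le-\chi_{B_r}$ outside $B_\eps$. Kato's inequality and \eqref{3.1} give
\[
\frac d{dt}\int|z|\Psi\le-\int_{B_r}|z|+C|\xi'|\log(2+t)+C\sup_{B_{R_0}}|v-\bar v|.
\]
By Lemma \ref{L8} and local parabolic estimates, $\sup_{B_r}|v-W|$ is summable for each $r$. In particular, $W$ has the same limit points as $v$ in $C^2_\loc$.

Outside $B_{R_0}$, $W$ is a subsolution of the heat equation whose boundary values are eventually below $\frac23\del$. So $W\le\del$ there for large $t$. For such $t$,
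\begin{equation}\label{4.2}
W_t=\Delta W+f(W)+h,
\end{equation}
where $h=k(\bar v)-k(W)$ is supported in $B_{R_0}$ and $\|h\|_\infty$ is summable.

\smallskip
{\it Step 3: The averaged intersection number.} Let $\beta(t)=W(t,R_1)$. Its set of limit points is $I$, and its oscillation on $[t,t+2]$ tends to $0$. Fix $b_0$ in the interior of $I$, and a small $d>0$ to be specified in Step 4. Let $\mu\ge0$ be Lipschitz and supported in $[b_0-d,b_0+d]$, with $\int\mu=1$. For a radial function $X$ define
\[
\cZ(X)=\int Z(X-U_b)\,\mu(b)\,db,
\]
where $Z$ is the number of sign changes on $[0,\infty)$.

We use the following form of Sturm's theorem \cite{A,CP}. Let $z$ be a radial solution of $z_t=\Delta z+cz$ with $c$ bounded, in a ball or an annulus, and assume that $z$ does not vanish on the boundary. Then the number of sign changes of $z(t,\cdot)$ is non-increasing in $t$. All solutions below have Gaussian tails, while $U_b(r)\ge C^{-1}e^{-Cr}$. So they lie below $U_b$ for large $r$, and the theorem applies on unbounded intervals.

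On intervals in $[R_1,\infty)$ the $U_b$ are ordered. The contribution of such an interval to $\cZ(X)$ therefore equals
\begin{equation}\label{4.3}
\int\Big|\frac d{dr}\Theta(r,X(r))\Big|\,dr,\qquad\Theta(r,\tht)=\int_{U_b(r)<\tht}\mu(b)\,db .
\end{equation}
At $\tht=U_b(r)$ we have $\Theta_\tht=\mu(b)/\phi_b(r)$ and $\Theta_r=-U_b'(r)\Theta_\tht$. By \eqref{4.1}, both are Lipschitz in $\tht$ when $r\in[R_1,R_2]$. So the contribution of $[R_1,R_2]$ is a Lipschitz function of $X$ on bounded subsets of $W^{1,1}(R_1,R_2)$.

Call a large time $t$ \emph{safe} if $|\beta(t)-b_0|\ge2d$. At such a time, for each $b\in\operatorname{supp}\mu$, the function $W-U_b$ has exactly $j$ sign changes in $[0,R_2]$ and does not vanish at $R_2$. Its sign at the origin is that of $(-1)^j(\beta(t)-b_0)$. By \eqref{4.3}, $\cZ(W)$ is finite at safe times. By Sturm's theorem on $[R_2,\infty)$, it is non-increasing on intervals of safe times.

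Large times can be divided into intervals of safe times and \emph{windows} $[t',t'']$. A window starts when $|\beta-b_0|=2d$, and ends at the first later time when $|\beta-b_0|=3d$. Let $\sigma=1$ if $\beta(t')$ and $\beta(t'')$ lie on opposite sides of $b_0$, and $\sigma=0$ otherwise. We will find a function $a\ge0$, integrable over the union of all windows, such that
\begin{equation}\label{4.4}
\cZ(W(t'',\cdot))\le\cZ(W(t',\cdot))-\sigma+C\int_{t'}^{t''}a(t)\,dt.
\end{equation}
Infinitely many windows have $\sigma=1$, so this contradicts $\cZ\ge0$ and proves the theorem.

\smallskip
{\it Step 4: Moving the forcing into an annulus.} Consider $\mathcal L=\Delta+f'(U_{b_0})$ on radial functions in $B_{R_2}$, with Dirichlet boundary conditions. It is invertible because $\phi_{b_0}(R_2)\ne0$. Let $\Pi_\pm$ be its positive and negative spectral projections. Then $y_t=\mathcal Ly+G$, $t\in\R$, is solved by
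\[
y(t)=\int_{-\infty}^te^{(t-s)\mathcal L}\Pi_-G(s)\,ds-\int_t^\infty e^{(t-s)\mathcal L}\Pi_+G(s)\,ds.
\]
Fix $p>N+2$. As a map from $L^p$ to $C^1$, the kernel here is integrable and decays exponentially. Hence
\[
\sum_n\sup_{[n,n+1]}\|y\|_{C^1}\le C\sum_n\sup_{[n,n+1]}\|G\|_p.
\]
Let $\zeta(t)$ be the indicator of $\{t\ge t_1:|\beta(t)-b_0|\le4d\}$, and take
\[
G=\zeta\big[f(W)-f(W-y)-f'(U_{b_0})y+h\big].
\]
If $d$ is small and $t_1$ is large, then by \eqref{3.3} this defines a contraction on a small ball in the above norm. Its fixed point $y$ has summable $C^1$ norm. By \eqref{4.2}, $W-y$ solves the equation in \eqref{1.1} on $B_{R_2}$ whenever $\zeta=1$. In particular, this holds within distance $2$ of each late window.

We now glue $W-y$ to $W$ across $[R_1,R_2]$. As $f$ is only Lipschitz, we do this with the inverse functions. Let $I'$ be a closed interval in the interior of $U_{b_0}([R_1,R_2])$. For small $d$, near late windows, both $W$ and $W-y$ are strictly decreasing on $[R_1,R_2]$, and their ranges contain a fixed neighborhood of $I'$. Their inverses $r_0(t,\tht)$ and $r_1(t,\tht)$ solve
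\[
r_t=\cN[r]:=\frac{r_{\tht\tht}}{r_\tht^2}-\frac{N-1}r-f(\tht)r_\tht ,
\]
where $f$ is now a fixed Lipschitz coefficient. The $r_i$ are bounded in $C^{2,\alpha}$. Differentiation in $\tht$ shows that they are also bounded in $L^p_tW^{3,p}_\tht$ on unit time intervals. Their difference $D=r_1-r_0$ solves a linear parabolic equation with H\"older coefficients whose $\tht$-derivatives are in $L^p$. By interior Schauder and $L^p$ estimates, the norms of $D$ in $C^2$ and in $L^p_tW^{3,p}_\tht$ on $[t,t+1]\times I'$ are at most $C\sup_{[t-1,t+1]}\|y\|_\infty$.

Let $\chi(\tht)$ be smooth, equal to $0$ near the lower end of $I'$ and to $1$ near the upper end. Then $\til r=r_0+\chi D$ is decreasing in $\tht$, and
\[
\til r_t-\cN[\til r]=\chi\big(\cN[r_0+D]-\cN[r_0]\big)-\big(\cN[r_0+\chi D]-\cN[r_0]\big).
\]
The $W^{1,p}(I')$ norm of the right side is at most $C(\|D\|_{W^{3,p}}+\|r_0\|_{W^{3,p}}\|D\|_{C^2})$. Let $X$ be the inverse of $\til r$, continued by $W-y$ towards the origin and by $W$ towards infinity. In each window,
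\[
X_t=\Delta X+f(X)+\til h,
\]
where $\til h$ is supported in $(R_1,R_2)$, and $a(t)=\|\til h(t,\cdot)\|_{W^{1,p}}$ is integrable over the union of the windows. Moreover, $X=W$ for $r\ge R_2$, and $X-W\to0$ in $C^1$. So $\cZ(X)=\cZ(W)$ at the safe times $t'$ and $t''$.

\smallskip
{\it Step 5: Proof of \eqref{4.4}.} Divide $[t',t'']$ into $n$ equal parts, and define $X^n$ as follows. Start from $X(t',\cdot)$. On each part solve the equation in \eqref{1.1}, and at its end add the time integral of $\til h$ over that part. By Duhamel's formula and Gronwall's inequality, $X^n\to X$ uniformly as $n\to\infty$. Duhamel's formula on unit time intervals also bounds $X^n$ in $W^{1,1}(R_1,R_2)$ for large $n$, by a constant independent of the window.

The additions change $X^n$ only in $(R_1,R_2)$. By Step 3, together they increase $\cZ(X^n)$ by at most $C\int_{t'}^{t''}a$. Between the additions, each $Z(X^n-U_b)$ is non-increasing by Sturm's theorem.

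Assume now that $\sigma=1$ and $n$ is large. For each $b\in\operatorname{supp}\mu$, the quantity $X^n(t,0)-U_b(0)$ has opposite signs at $t'$ and $t''$, and it is not affected by the additions. So for a.e.\ $b$ it has opposite signs at the two ends of one of the parts. Since $X^n-U_b<0$ near infinity, $Z(X^n-U_b)$ changes parity on that part, and therefore drops by at least one. Integrating in $b$, we find in either case
\[
\cZ(X^n(t'',\cdot))\le\cZ(X(t',\cdot))-\sigma+C\int_{t'}^{t''}a.
\]
The number of sign changes is lower semicontinuous under uniform convergence. Fatou's lemma now gives \eqref{4.4}, and Theorem \ref{T3} is proved.

\section{Proof of Theorem \ref{T1}}\label{S5}

A solution propagates once it exceeds some $\alpha>\tht_0$ on a large enough ball. By continuous dependence and comparison, the set of $L$ for which $T$ propagates is therefore an open interval $(L_0,\infty)$. This gives (iii), and (i) follows from Lemma \ref{L7}. If $\tht_0>0$, then $T$ is quenched precisely when $\max T<\tht_0$ at some time, which is also an open condition. In that case $L_0>0$, and for $L=L_0$ we have $\max T\ge\tht_0$ at all positive times.

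Let $L=L_0$. By Lemma \ref{L4}, the limit points of $T$ are steady states whose upper limit at infinity is at most $\tht_0$. This proves the remark after the theorem. If $N\le2$, they are bounded and superharmonic, hence constant, and so they equal $\tht_0$.

Now let $N\ge3$ and $\tht_0>0$. We claim that $K=K(T(t,\cdot))$ is bounded for $t\ge1$. Let $r=r(t)\ge4\rho$ be minimal such that $T\le\tht_0$ outside $B_r$. If $r>4\rho$, then $T\ge\tht_0$ on $B_{r/2}$ by Lemma \ref{L4}(i), and the Sobolev inequality gives $r^{N-2}\le CK$. So $r\le CK$ whenever $K\ge1$.

Multiply the equation by $Y\cdot\nabla T$, where $Y(x)=x\min\{1,r/|x|\}$. Outside $B_r$ we have $F(T)=0$, $\nabla\cdot Y\le N-1$ and $DY\ge0$. Therefore
\[
\int T_t\,Y\cdot\nabla T=\int(\nabla\cdot Y)\big(\tfrac12|\nabla T|^2-F(T)\big)-\int DY(\nabla T,\nabla T)\le NE-K.
\]
Thus $K\le NE+r\|T_t\|_2\sqrt{2K}$. As $E$ is bounded, this yields $\|T_t\|_2\ge cK^{-1/2}$ whenever $K$ is large. Since $f\ge0$ is Lipschitz, we have $f^2\le2\Lambda F$. Also $P\le K\le P+C$. So whenever $P=P(T(t,\cdot))$ is large,
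\[
\frac{dP}{dt}=\int f(T)T_t\le CP^{1/2}\|T_t\|_2\le CP\|T_t\|_2^2 .
\]
As $\int_1^\infty\|T_t\|_2^2\,dt<\infty$, both $P$ and $K$ are bounded.

The Sobolev inequality and Lemma \ref{L4}(i) now give $T(t,x)\le C|x|^{-(N-2)/2}$ for all $t$. Condition (H) holds with $\del=\tht_0$, and $T$ is not quenched. Theorem \ref{T3} then gives (ii).

\section{Proof of Theorem \ref{T2}}\label{S6}

The first paragraph of Section \ref{S5} applies to bistable $f$ as well. It gives $L_0>0$, (i) and (iii), and shows that $T$ is not quenched when $L=L_0$.

Let $L=L_0$, and take $\alpha>\tht_0$ with $F<0$ on $(0,\alpha]$. Assume that $T(t,x)\ge\eps>0$ for some $t\ge1$. By Lemma \ref{L4}, $\eps\le T(t,y)\le\alpha$ whenever $r_\alpha\le|y|\le|x|-2\rho$. So \eqref{2.8} bounds $|x|$ in terms of $\eps$. That is, $T(t,x)\to0$ as $|x|\to\infty$, uniformly in $t$. The limit points of $T$ are thus positive steady states vanishing at infinity, as claimed in the remark after the theorem.

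If $N\ge2$ and (H) holds, then (ii) follows from Theorem \ref{T3}. If $N=1$, we use the theorem of Du and Matano \cite{DM}. It states that for Lipschitz $f$ with $f(0)=0$, each bounded non-negative solution on the line with compactly supported datum converges, uniformly on compacts, to a constant or to a symmetrically decreasing steady state. Together with the uniform decay of $T$, this gives (ii).

\end{document}
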